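\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.7cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\N}{\mathbb N}
\newcommand{\Q}{\mathbb Q}
\newcommand{\K}{\mathbb K}
\newcommand{\mc}{\mathcal}
\newcommand{\e}{\mathsf e}
\newcommand{\la}{\lambda}
\newcommand{\ga}{\gamma}
\newcommand{\om}{\omega}
\newcommand{\ve}{\varepsilon}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\adj}{adj}
\DeclareMathOperator{\Frac}{Frac}

\begin{document}

\title{The conserved quantities of the Toda$_2$ chains}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We show that, for the quantum Toda$_2$ chain and its analogues of arbitrary order, the quantum traces of the big Lax matrix and the centre generate all rational conserved quantities. In order two and away from roots of unity, any one non-central Hamiltonian already determines all the others.
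\end{abstract}

\section{Introduction}

Second order difference operators carry a lattice version of the Virasoro algebra \cite{Ba90}, and the associated dynamical system is the Toda chain with its second Poisson bracket. Babelon, Kozlowski and Pasquier \cite{BKP} quantised this Toda$_2$ chain. They built a transfer matrix with three parameters $d_1,d_2,d_3$, put it in ultralocal form, and obtained commuting Hamiltonians $H_1,\dots,H_N$. Whether these exhaust the conserved quantities was not addressed. Counting degrees of freedom does not settle this, as finite-gap operators show \cite{BEG}. Moreover, no exchange relation was found in \cite{BKP} for the quantum $N\times N$ Lax matrix $L$, and $\tr_qL^k$ was defined there only for $k\le2$.

A Baxter operator was constructed in \cite{BKP2}. Carpentier, Mikhailov and Wang \cite{CMW1,CMW2} computed all the local Hamiltonians of the infinite Volterra chain, pulled them back to the Toda chain, and found the first few for some higher order lattices. Goncharov and Kenyon \cite{GK} proved quantum commutativity for general dimer models. These works produce conserved quantities. The closest results known to us which exclude further ones are the maximality of Bethe subalgebras in the Yangian \cite{NO}, and M\'esz\'aros' determination of the commutant of the trace in quantum matrices \cite{Me}. Both concern polynomial elements, and maximality need not survive the passage to a quotient or to fractions.

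We prove that the Toda$_2$ chain has no other conserved quantity, even among rational functions of the dynamical variables. We do so for difference operators of any order, which underlie the lattice $W$-algebras \cite{IMB}, and for every $q$: the Hamiltonians and the centre generate a maximal commutative subfield of the skew field of observables (Theorem \ref{th2}). We also treat the full family of \cite{BKP}, with no genericity assumption on $d_1,d_2,d_3$. There we find that, except possibly for the $q$-Toda chain and at roots of unity, commuting with the total momentum and with one other Hamiltonian is already enough (Theorem \ref{th3}). Along the way we supply the missing exchange relation and all the quantum traces (Theorem \ref{th1}). This last result is an application of known techniques, credited below.

The plan is the following. In Section \ref{s2} we define the chain of arbitrary order and its quantum traces. In Section \ref{s3} we describe the Hamiltonians by dimers and find their extremal monomials. We use these in Section \ref{s4} to determine all conserved quantities. Finally, in Section \ref{s5}, we deal with the three-parameter family by separation of variables.

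\section{The quantum Toda$_2$ chain of arbitrary order}
\label{s2}

Fix integers $N\ge2$ and $r,s\ge1$, put $m=r+s$, and fix $q\in\C^*$ together with a square root. Consider invertible generators $x_{n,j},y_{n,j}$, with $n\in\Z/N\Z$ and $1\le j\le m$, such that
\begin{equation}
x_{n,j}\,y_{n,j}=q\,y_{n,j}\,x_{n,j}\,,\qquad y_{n,j}\,x_{n+1,j}=q\,x_{n+1,j}\,y_{n,j}\,,
\label{xy}
\end{equation}
all other pairs commuting. With $\mathbf x_j=\mathrm{diag}(x_{n,j})$ and $\mathbf y_j=\mathrm{diag}(y_{n,j})$, the big Lax matrix is the periodic difference operator of order $m$
\begin{equation}
L(\mu)=(\mathbf x_1+\mathbf y_1\Lambda)\cdots(\mathbf x_m+\mathbf y_m\Lambda)\,\Lambda^{-r},\qquad
\Lambda=\sum_{n<N}E_{n,n+1}+\mu E_{N1}\,.
\label{L}
\end{equation}
Its factors are Lax operators of the type introduced in \cite{BKMS}. Following the notion of quantum powers studied in \cite{Ik,DL,CFRS}, we set
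\begin{equation}
\tr_qL^l(\mu)=\sum_{i_1,\dots,i_l=1}^N q^{\sum_j\sgn(i_1-i_j)}\,
L_{i_1i_2}(\mu)\,L_{i_2i_3}(q^2\mu)\cdots L_{i_li_1}(q^{2l-2}\mu)\,.
\label{trq}
\end{equation}

The product \eqref{L} is a sum over paths on a torus. Let $\ve_1,\ve_2$ be the basis of $\Z^2$ and
\[
G=\Z^2\big/\big\langle N(\ve_2-\ve_1),\ s\ve_1+r\ve_2\big\rangle .
\]
Label $(n,j)$ by $v=n(\ve_2-\ve_1)+(j-1)\ve_1\in G$, and view $x_v$ and $y_v$ as oriented edges from $v$ to $v+\ve_1$ and $v+\ve_2$. A \emph{configuration} is a family of vertex-disjoint simple closed oriented paths. It has \emph{class} $(k,w)\in\Z^2$ if it contains $sk-Nw$ edges $x$ and $rk+Nw$ edges $y$. Thus $k$ is the number of strands, $w$ is their winding around the chain, and $(k,w)$ is the homology class. The edges of a configuration commute with each other. Let $H_{k,w}$ be the sum, over the configurations of class $(k,w)$, of the product of their edges, and put
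\[
\sigma_k(\mu)=\sum_w\big((-q)^{k-1}\mu\big)^wH_{k,w}\,.
\]
Finally, with $\rho_{ik}=\mu$ for $i>k$ and $\rho_{ik}=\nu$ for $i<k$, let
\[
R(\mu,\nu)=(q\mu-q^{-1}\nu)\sum_iE_{ii}\otimes E_{ii}
+\sum_{i\ne k}\Big[(\mu-\nu)E_{ii}\otimes E_{kk}+(q-q^{-1})\rho_{ik}E_{ik}\otimes E_{ki}\Big].
\]

\begin{theorem}\label{th1}
The $H_{k,w}$ commute. One has
\begin{gather}
R(\mu,\nu)\,L_1(\mu)\,L_2(\nu)=L_2(\nu)\,L_1(\mu)\,R(\mu,\nu)\,,\label{RLL}\\
k\,\sigma_k(\mu)=\sum_{l=1}^k(-1)^{l-1}\sigma_{k-l}(\mu)\,\tr_qL^l(q^{2(k-l)}\mu)\qquad(k\ge1).\label{Newton}
\end{gather}
Hence the coefficients of the quantum traces commute and generate the same algebra as the $H_{k,w}$.
\end{theorem}

Commutativity is proved in Section \ref{s3}. We establish the two identities here.

\medskip\noindent{\bf The exchange relation.}
For one factor $\mathbf x_j+\mathbf y_j\Lambda$, the non-trivial components of \eqref{RLL} involving a single row or a single column are the relations \eqref{xy}. For $i\ne k$ and $j\ne l$ the component reads
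\[
(\mu-\nu)[L_{ij}(\mu),L_{kl}(\nu)]=(q-q^{-1})\big(\rho_{lj}L_{kj}(\nu)L_{il}(\mu)-\rho_{ik}L_{kj}(\mu)L_{il}(\nu)\big),
\]
and both sides vanish. The same holds for $\Lambda$, hence for $\Lambda^{-1}$. Entries of different factors commute, so \eqref{RLL} holds for the product.

\medskip\noindent{\bf The Newton identity.}
This is an instance of the identity for $q$-Manin matrices \cite{CFRS}; here is a direct proof. Let $S$ be the shift with $S\mu=q^2\mu S$, and $\mathsf L=L(\mu)S$. Take variables $\psi_i$ commuting with everything above, with $\psi_i^2=0$ and $\psi_k\psi_i=-q\psi_i\psi_k$ for $i<k$. Equation \eqref{RLL} at $\nu=q^2\mu$ shows that the $\phi_j=\sum_i\psi_i\mathsf L_{ij}$ obey the same relations (for $q^2=1$, by continuity). Write $\psi_I,\phi_I$ for increasing products. For $|I|=|J|=k$, define the minor $L_{IJ}$ by $\phi_J=\sum_I\psi_IL_{IJ}S^k$. By the relations among the $\phi$'s, the matrix of minors of \eqref{L} is the product of those of its factors.

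For one factor, $\phi_n=(\psi_nx_n+\psi_{n-1}y_{n-1})S$ if $n>1$, and $\phi_1=(\psi_1x_1+\mu\psi_Ny_N)S$. Its minors therefore enumerate $k$ disjoint steps, and the step from $N$ to $1$ carries the extra weight $(-q)^{k-1}\mu$. In $\Lambda^{-1}$ the opposite step carries the inverse weight. Hence $\sum_{|I|=k}L_{II}=\sigma_k(\mu)$.

Let $C^{(k)}_{ij}$ be the sum, over $I\not\ni i$ with $|I|=k-1$, of the coefficient of $\psi_I\psi_i$ in $\phi_I\phi_j$, and let $C^{(0)}=0$. Then $\tr C^{(k)}=k\sigma_kS^k$. Expand $\phi_j=\sum_l\psi_l\mathsf L_{lj}$. The term $l=i$ contributes $(\sigma_{k-1}S^{k-1}-C^{(k-1)}_{ii})\mathsf L_{ij}$. For $l\in I$, move $l$ to the last place in both $\psi_I$ and $\phi_I$, and use $\psi_i\psi_l=-q^{\sgn(i-l)}\psi_l\psi_i$. This gives
\[
C^{(k)}_{ij}=\sigma_{k-1}S^{k-1}\,\mathsf L_{ij}-\sum_lq^{\sgn(i-l)}\,C^{(k-1)}_{il}\,\mathsf L_{lj}\,.
\]
Iterating and taking the trace yields \eqref{Newton}.

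\medskip\noindent$\bullet$ {\bf Toda$_2$.}
Let $r=s=1$, $V_n=x_{n,1}y_{n,2}$ and $Z_n=y_{n,1}x_{n+1,2}$. Then $V_nZ_n=q^2Z_nV_n$ and $Z_nV_{n+1}=q^2V_{n+1}Z_n$, so that
\[
P_n=V_n+Z_n\,,\qquad Q_n^2=q^{1/2}V_{n+1}Z_n
\]
is the realisation of the Toda$_2$ algebra used in \cite{BKP}, where the central element $\prod Z_n$ is set to $1$. The Hamiltonian $H_k$ of that paper is $H_{k,0}$, the sum of the products of $k$ non-adjacent terms of the cyclic sequence $V_1,Z_1,\dots,V_N,Z_N$. For $N\ge3$ one has $L_{nn}=P_n$ and $L_{n,n+1}L_{n+1,n}=q^{1/2}Q_n^2$, so $L$ quantises the Jacobi matrix up to sign and diagonal gauge. For $N\ge4$, \eqref{trq} gives
\begin{align*}
\tr_qL^2&=\sum_n\Big\{P_n^2+(q^{3/2}+q^{-1/2})Q_n^2\Big\},\\
\tr_qL^3&=\sum_n\Big\{P_n^3+(q^{3/2}+q^{-1/2}+q^{-5/2})(P_nQ_n^2+Q_n^2P_{n+1})\Big\},
\end{align*}
in agreement with \cite{BKP} and \cite{CMW2} respectively.

\section{Dimers and extremal configurations}
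\label{s3}

Let $\om$ be the skew form on integer combinations of edges encoding \eqref{xy}: $\om(x_v,y_v)=\om(y_{v-\ve_2},x_{v-\ve_1})=1$. The Weyl-ordered monomials satisfy $\e^\ga\e^{\ga'}=q^{\om(\ga,\ga')/2}\e^{\ga+\ga'}$. Let $\Gamma$ be the lattice of \emph{flows}, that is, of the $\ga$ whose incoming and outgoing flux at each vertex $v$ have a common value $\ga(v)$. The algebra of gauge invariant observables is
\[
\mc T=\bigoplus_{\ga\in\Gamma}\C\,\e^\ga .
\]
It contains the $H_{k,w}$. We denote by $\Gamma_c$ the radical of $\om$ on $\Gamma$, and call the $\e^\zeta$, $\zeta\in\Gamma_c$, \emph{Casimirs}.

Split each vertex $v$ into a white vertex carrying the outgoing edges and a black one carrying the incoming edges, and join them by a new edge $z_v$. The result is a honeycomb graph on the torus. Adding to a configuration the edges $z_v$ at the unvisited vertices identifies configurations with perfect matchings. In class $(k,w)$ the proportions of the three types of edges are
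\begin{equation}
a=(a_x,a_y,a_z)=\Big(\frac{sk-Nw}{Nm},\ \frac{rk+Nw}{Nm},\ 1-\frac kN\Big).
\label{a}
\end{equation}
We write $H_a=H_{k,w}$, and call $a$ \emph{interior} if its three components are positive. Let $g$ be the number of interior classes. For Toda$_2$, $g=N-1$.

\medskip\noindent{\bf Commutativity.}
We recall the argument of \cite{GK}. The symmetric difference of two matchings $M,M'$ consists of disjoint simple loops. Orient them so that the edges of $M$ go from white to black. A loop contributes to $\om(M,M')$ the number of its passages from a $y$ edge to an $x$ edge, minus the number of opposite passages. The successive types of edges form a closed walk on the triangle $\{x,y,z\}$, so this is, up to an overall sign, one third of the number of left turns minus right turns. It equals $\pm2$ for a contractible loop. It equals $0$ for the others, because a non-contractible simple loop on a flat torus has total turning zero.

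Exchanging $M$ and $M'$ along the contractible loops is thus an involution which preserves both classes and $M+M'$, and reverses $\om(M,M')$. Hence $H_aH_b=H_bH_a$, which completes the proof of Theorem \ref{th1}. We also see that $\om(M,M')$ is even.

\medskip\noindent{\bf Faces.}
The faces are labelled by $f\in G$. Put $\alpha_x=-\ve_2$, $\alpha_y=\ve_1$, $\alpha_z=\ve_2-\ve_1$. We regard the edges
\[
(f,x)=x_f\,,\qquad(f,y)=y_{f+\ve_1}\,,\qquad(f,z)=z_{f+\ve_2}
\]
as arrows of the dual triangulation, $(f,i)$ going from $f$ to $f+\alpha_i$. The sides of a hexagon are alternately its three outgoing and its three incoming arrows. The three edges at a vertex form an oriented triangle. The boundary of $f$ is the flow $\partial_f=x_f+y_{f+\ve_1}-x_{f+\ve_2}-y_f$. Using conservation of flux at $f+\ve_1$ and $f+\ve_2$, one finds
\[
\eta_f(\ga):=\tfrac12\,\om(\partial_f,\ga)=\ga(x_f)+\ga(y_f)+\ga(x_{f+\ve_2})+\ga(y_{f+\ve_1})-\ga(f+\ve_1)-\ga(f+\ve_2)\,.
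\]
In particular, for a matching $M$,
\begin{equation}
\eta_f(M)=\#\{\text{sides of $f$ in }M\}-2\ \le\ 1\,.
\label{eta}
\end{equation}
The lattice $\Gamma$ is generated by the $\partial_f$ and two configurations of classes $(1,0)$ and $(N,1)$. Therefore $\om/2$ is integral on $\Gamma$.

\begin{lemma}\label{rank}
The form $\om$ has rank $2g$ on $\Gamma$.
\end{lemma}

Indeed, the flows $\sum x_v$ and $\sum y_v$ lie in $\Gamma_c$, and together with the $\partial_f$ they span $\Gamma\otimes\Q$. The matrix $\eta_f(\partial_{f'})=\sum_i(\delta_{f,f'+\alpha_i}-\delta_{f,f'-\alpha_i})$ is diagonalised by the characters $\chi$ of $G$. Its eigenvalues are $\pm\prod_i(1-\chi(\alpha_i))$, since $\sum\alpha_i=0$. So the rank is the number of characters with $\chi(\alpha_i)=\exp(2\pi\mathrm i\,a_i)$ and $0<a_i<1$. The sum of the $a_i$ is $1$ or $2$, and complex conjugation exchanges these cases. A triple of sum $1$ defines a character exactly when $N(a_x+a_y)$ and $sa_y-ra_x$ are integers, that is, when it has the form \eqref{a}. This proves the lemma.

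\medskip
The $\partial_f$ with $f\ne0$ are linearly independent. Let $\mathsf C=\sum_{f\ne0}\N\,\partial_f$, where $\N=\{0,1,\dots\}$. Fix an injective linear form $\xi:\Gamma\to\mathbb R$ which is positive on these $\partial_f$. For each $f\ne0$, fix also a linear form $\xi_f$ with kernel $\Gamma\cap\Q\,\partial_f$ which is positive on the $\partial_{f'}$, $f'\ne0,f$. From now on $a,b$ denote interior classes.

\begin{lemma}\label{ext}
For each $a$ there are a configuration $M_a$ of class $a$ and a face $f_a\ne0$ such that:
\begin{enumerate}
\item[(i)] every configuration of class $a$ lies in $M_a-\mathsf C$, and $\eta_0(M_a)=1$;
\item[(ii)] for an integer $c\ge1$, $M_b-c\,\partial_{f_a}$ is a configuration if and only if $b=a$ and $c=1$;
\item[(iii)] $\om(M_a,M_b)=0$ and $\eta_{f_a}(M_b)=\delta_{ab}$.
\end{enumerate}
\end{lemma}

The idea comes from the McKay correspondence: the $M_a$ describe the compact divisors of the $G$-Hilbert scheme, and $f_a$ is a marking given by Reid's recipe, see \cite[\S9]{CI}. The following proof does not use this theory.

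If $M$ has class $a$, the cochain $M(f,i)-a_i$ on the dual triangulation is closed. Its average over translations vanishes, so it is exact:
\begin{equation}
M(f,i)=a_i+h(f)-h(f+\alpha_i)\,,\qquad h(0)=0\,.
\label{height}
\end{equation}
Define
\[
h_a(f)=\min\Big\{a\cdot n\ :\ n\in\N^3,\ \textstyle\sum_in_i\alpha_i=f\Big\}.
\]
For $h=h_a$, the right-hand side of \eqref{height} is a non-negative integer, and its sum over each triangle is $1$. It thus defines a matching $M_a$ of class $a$. For any other $M$ of this class, summing \eqref{height} along a minimising path gives $h_a(f)-h(f)\in\N$, and $M=M_a-\sum_f(h_a-h)(f)\,\partial_f$. The arrows entering the face $0$ belong to $M_a$, because $a_i+h_a(-\alpha_i)>0$. This proves (i).

Call $f$ a \emph{summit} of $a$ if its three outgoing arrows lie in $M_a$. Then $M_a-c\,\partial_f$ is a configuration exactly when $f$ is a summit and $c=1$. A point $f_a$ where $h_a$ is maximal is a summit, and $f_a\ne0$. For (ii), it remains to show that a face $f$ cannot be a summit of two classes $a\ne b$.

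Suppose it is. The vectors $\hat a=a/h_a(f)$ and $\hat b=b/h_b(f)$ are distinct. Exchanging $a$ and $b$ if necessary, we can name the three indices $i,j,k$ so that $\hat b_j\le\hat a_j$ and $\hat b_k<\hat a_k$. Since $f$ is a summit of $a$, we have $h_a(f+\alpha_i)=h_a(f)-a_j-a_k$. Take a minimiser for $h_a(f+\alpha_i)$ and add $1$ to its components $j$ and $k$. The result is a minimiser $n$ for $h_a(f)$ with $n_j,n_k>0$. Also $n_i=0$, since otherwise $n-(1,1,1)$ would do better. Hence $\hat b\cdot n<\hat a\cdot n=1$, which contradicts the definition of $h_b(f)$.

By (i) and (ii), the top component of $H_b$ for the grading $\xi$ is $\e^{M_b}$. For the grading $\xi_{f_a}$ it is
\begin{equation}
\e^{M_b}\quad\text{if }b\ne a\,,\qquad\qquad\e^{M_a}+\e^{M_a-\partial_{f_a}}\quad\text{if }b=a\,.
\label{top}
\end{equation}
Top components of commuting elements commute, and here they do so for all $q$. This gives $\om(M_a,M_b)=0$, and $\eta_{f_a}(M_b)=0$ for $b\ne a$. Finally $\eta_{f_a}(M_a)=1$ by \eqref{eta}, and the lemma is proved.

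\medskip
By (iii), $\om/2$ is unimodular on the lattice $\Gamma'$ with basis $M_a,\partial_{f_a}$. Lemma \ref{rank} then gives
\begin{equation}
\Gamma=\Gamma_c\oplus\Gamma',\qquad
\Gamma_0:=\{\ga:\om(\ga,M_a)=0\text{ for all }a\}=\Gamma_c\oplus\bigoplus_a\Z M_a\,.
\label{split}
\end{equation}

\section{Completeness of the conserved quantities}
\label{s4}

Let $\mc F$ be the skew field of fractions of $\mc T$, and $\Bbbk\subset\mc F$ the field generated by the Casimirs. By \eqref{split}, the $g$ Hamiltonians $H_a$ are algebraically independent over $\Bbbk$.

\begin{theorem}\label{th2}
For all $N\ge2$, $r,s\ge1$ and $q\in\C^*$, the commutant of the $H_a$ in $\mc F$ is the field generated by the $H_a$ and the centre of $\mc F$. If $q$ is not a root of unity, this field is $\Bbbk(H)$, and those of its elements which lie in $\mc T$ belong to the polynomial ring $\Bbbk[H]$.
\end{theorem}

We first assume that $q$ is not a root of unity.

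\medskip\noindent{\bf Expansion in the Hamiltonians.}
Let $X\in\mc T$ commute with the $H_a$. We work in the ring of formal series supported on finitely many translates of $-\mathsf C$, where each $H_a$ is invertible. For $\ga=\zeta+\sum n_aM_a\in\Gamma_0$, the series $H^\ga=\e^\zeta\prod_aH_a^{n_a}$ is supported on $\ga-\mathsf C$ and begins with $\e^\ga$.

If a non-zero series commutes with the $H_a$, its $\xi$-leading exponent $\ga$ lies in $\Gamma_0$, so its leading term can be removed by subtracting a multiple of $H^\ga$. Start from $X$ and repeat. The supports stay in $\mathrm{supp}\,X-\mathsf C$, which has finitely many points above each level of $\xi$. We obtain a convergent expansion
\begin{equation}
X=\sum_{\ga\in\Gamma_0}c_\ga H^\ga .
\label{exp}
\end{equation}

\medskip\noindent{\bf Absence of negative powers.}
Fix $a$ and grade by $\xi_{f_a}$. Each series has finitely many homogeneous components above any level. Call it \emph{tame} if all its components are finite sums. Tame series form a ring, which by \eqref{top} contains $\mc T$ and the $H_b^{-1}$, $b\ne a$.

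Suppose that a term with $n_a<0$ occurs in \eqref{exp}. The form $\xi_{f_a}$ is injective on $\Gamma_0$, so there is a unique highest such term $c_\ga H^\ga$. The finitely many terms above it are tame. Subtracting them from $X$ shows that the top component of $H^\ga$ is a finite sum. Its product with the positive power $(\e^{M_a}+\e^{M_a-\partial_{f_a}})^{-n_a}$ is a monomial. This is impossible, since the units of $\mc T$ are monomials. Thus only non-negative $n_a$ occur.

\medskip\noindent{\bf A bound on the degree.}
For $Y\in\mc T$, let $\deg Y$ be the maximum of $\eta_0$ on its support. By \eqref{eta} and Lemma \ref{ext}(i), each term of \eqref{exp} satisfies $\deg H^\ga=\sum n_a=\eta_0(\ga)$. At each step of the subtraction, $\ga$ belongs to the support of the current remainder. Hence the degree of the remainder never increases, and $\sum n_a\le\deg X$ throughout.

So $X=\sum_nc_n\prod H_a^{n_a}$ is a finite sum, where the $c_n$ belong to the field of series in the Casimirs with finitely many terms above each level of $\xi$. Comparing the coefficients of the $\e^\ga$, $\ga\in\Gamma'$, turns this equality into a finite linear system for the $c_n$ with coefficients in $\Bbbk$. Having a solution in an extension of $\Bbbk$, it has one in $\Bbbk$. Therefore $X\in\Bbbk[H]$.

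\medskip\noindent{\bf Fractions.}
Put $\mc A=\Bbbk\mc T$, $\mc S=\Bbbk[H]$ and $\K=\Bbbk(H)$. We have shown that $\mc S$ is its own commutant in $\mc A$. Let $X\in\mc F$ commute with $\mc S$. The set $I=\{Y\in\mc A:YX\in\mc A\}$ is a non-zero left ideal with $I\mc S\subset I$. It suffices to prove that it contains some $0\ne P\in\mc S$, for then $PX\in\mc S$.

Suppose $I\cap\mc S=0$. Then $v=1\otimes1$ is non-zero in the $\K\otimes_\Bbbk\mc A$-module $(\mc A/I)\otimes_{\mc S}\K$. Let $\mc A_n$ be the $\Bbbk$-span of the $\e^\ga$ with $\ga\in\Gamma'\cong\Z^{2g}$ having coordinates in $[-n,n]$. Let $\mc N_n$ be the $\K$-span of $\mc A_nv$. We need Bernstein's inequality for quantum tori \cite{MP}, which we rederive by adapting Joseph's argument for the Weyl algebra.

The conjugations by the $2g$ generators act diagonally on the monomials of $\mc A_n$. Each has $O(n)$ eigenvalues, and together they separate the monomials. By Lagrange interpolation, there is an integer $c$ such that, for any $0\ne Y\in\K\otimes\mc A_n$, some non-zero monomial is a linear combination of the $\e^{-\ga}Y\e^\ga$ with $\e^\ga\in\mc A_{cn}$. A monomial does not annihilate $v$, so $Y$ does not annihilate $\mc N_{cn}$. Hence $\K\otimes\mc A_n$ embeds in $\mathrm{Hom}_\K(\mc N_{cn},\mc N_{(c+1)n})$, and
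\[
\dim_\K\mc N_{(c+1)n}\ge(2n+1)^g .
\]
Choose $(2n+1)^g$ elements $Y_i\in\mc A_{(c+1)n}$ with the $Y_iv$ independent over $\K$. The products $Y_i\prod H_a^{n_a}$, $0\le n_a\le n$, are $\Bbbk$-independent modulo $I$. There are more than $n^{2g}$ of them, and they lie in $\mc A_{c'n}$ for a constant $c'$. On the other hand, if $0\ne Y\in I\cap\mc A_{n_0}$, then $\mc A_{n-n_0}Y\subset I\cap\mc A_n$, so the image of $\mc A_n$ in $\mc A/I$ has dimension $O(n^{2g-1})$. This is a contradiction.

\medskip\noindent{\bf Roots of unity.}
Let $q^2$ have finite order $\ell$. By \eqref{split} and unimodularity, the centre of $\mc F$ is the field generated by the monomials with exponents in $\Gamma_c\oplus\ell\Gamma'$, and $\mc F$ has dimension $\ell^{2g}$ over it. The $\ell^g$ products $\prod H_a^{n_a}$, $0\le n_a<\ell$, have leading exponents which are distinct modulo this lattice, so they are independent over the centre. A subfield of degree $\ell^g$ in a central division algebra of dimension $\ell^{2g}$ is its own commutant. This completes the proof of Theorem \ref{th2}.

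\section{The three-parameter family}
\label{s5}

Put $p=q^2$. Let $\mc W$ be the skew field generated by $N\ge2$ mutually commuting Weyl pairs, $V_nU_n=pU_nV_n$. Up to a constant diagonal conjugation, the ultralocal Lax matrix of \cite{BKP} is
\[
\mathcal L_n(\la)=\begin{pmatrix}\la-V_n&\la\,\Delta(V_n)U_n^{-1}\\-U_n&-d_2+\la d_3V_n\end{pmatrix},
\qquad\Delta(\la)=d_2+qd_1\la+pd_3\la^2 .
\]
Write
\[
T(\la)=\mc L_N\cdots\mc L_1=\begin{pmatrix}A&B\\C&D\end{pmatrix},\qquad
t(\la)=A+D=\sum_{k=0}^Nt_k\la^k=\sum_{k=0}^N(-1)^kH_k\la^{N-k},
\]
and let $K=\prod V_n$ be the exponentiated total momentum. The polynomial $A$ is monic of degree $N$ with $A(0)=(-1)^NK$. The coefficient of $\la^N$ in $D$ is $d_3^NK$, and $D(0)=(-d_2)^N$. In particular $H_N=K+d_2^N$.

\begin{theorem}\label{th3}
Assume that $q$ is not a root of unity, and let $\mc H=\C(H_1,\dots,H_N)$.
\begin{enumerate}
\item[(i)] If $(d_1,d_2,d_3)\ne0$, the commutant of $H_1,\dots,H_N$ in $\mc W$ is $\mc H$.
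\item[(ii)] If $(d_2,d_3)\ne0$, then for every $h\in\mc H\setminus\C(K)$ the commutant of $h$ and $K$ is $\mc H$.
\end{enumerate}
\end{theorem}

The hypotheses of (i) are necessary. For $d_1=d_2=d_3=0$ the $H_k$ are the elementary symmetric functions of the $V_n$, and each $V_n$ is conserved. At a root of unity the centre of $\mc W$ has transcendence degree $2N$. Part (ii) covers every transfer matrix obtained in \cite{BKP} from the Toda$_2$ algebra, since these have $d_2\ne0$. For example, in the Toda$_2$ case $(d_1,d_2,d_3)=(0,1,0)$, a rational function of the $P_n,Q_n^2$ which commutes with $\sum P_n$ is a rational function of $H_1,\dots,H_N$.

For (i) we turn Sklyanin's separation of variables \cite{Sk} into an embedding of skew fields. We then study the eigenvalue problem at a generic eigenvalue, in the spirit of \cite{BEG}. The Yang--Baxter relation for $\mc L_n$ given in \cite{BKP} contains $[A(\la),A(\nu)]=[B(\la),B(\nu)]=0$ and
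\begin{equation}
\begin{aligned}
p(\nu-\la)A(\nu)B(\la)&=(p\nu-\la)B(\la)A(\nu)-(p-1)\la B(\nu)A(\la)\,,\\
p(\la-\nu)D(\nu)B(\la)&=(p\la-\nu)B(\la)D(\nu)-(p-1)\la B(\nu)D(\la)\,.
\end{aligned}
\label{AB}
\end{equation}
Also $K$ commutes with $A$ and $D$, and $KB=p^{-1}BK$. With $\adj$ the usual $2\times2$ adjugate, a direct computation gives
\begin{equation}
\mc L_n(\la)\adj\mc L_n(p\la)=V_n\Delta(\la)\,,\qquad\text{hence}\qquad T(\la)\adj T(p\la)=K\Delta(\la)^N .
\label{qdet}
\end{equation}
Put $\widetilde B=B/\la$ and $b_1=\Delta(V_1)U_1^{-1}\ne0$. For the grading $\deg U_n=n$, $\deg V_n=0$, the top component of $\widetilde B$ is $b_1\prod_{n\ge2}(\la-V_n)$. So $\widetilde B$ has degree exactly $N-1$, vanishes at no complex $\la$, and has algebraically independent coefficients.

\medskip\noindent{\bf Reconstruction of the local operators.}
We claim that the skew field $\mc W'$ generated by the coefficients of $A$ and $B$ is $\mc W$. Denote by a prime the entries of $\mc L_N\cdots\mc L_2$. By \eqref{qdet},
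\begin{equation}
(A,B)\adj\mc L_1(p\la)=(A',B')\,V_1\Delta(\la)\,.
\label{peel}
\end{equation}
Let $\Pi$ be the space of products of $\Delta(\la)$ by a polynomial of degree at most $N-2$ over $\mc W$. The second component of \eqref{peel} says that $(v,b)=(V_1,b_1)$ solves
\[
\widetilde B(\la)(p\la-v)-pA(\la)\,b\ \in\ \Pi\,.
\]
This is a linear system for $(v,b)$ with coefficients in $\mc W'$. If $(v,b)$ solves the homogeneous system, eliminating $A$ gives
\[
\widetilde B(\la)\,\big[v+(p\la-V_1)b_1^{-1}b\big]\in\Pi\,.
\]
By the properties of $\widetilde B$, the bracket is divisible by $\Delta$ and has smaller degree than $\Delta$. So it vanishes, and $v=b=0$. The solution of the system is therefore unique, and by Gaussian elimination it lies in $\mc W'$. Thus $U_1,V_1\in\mc W'$. By \eqref{peel} the coefficients of $A',B'$ lie in $\mc W'$ too. The claim follows by induction, the case of one site being clear.

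\medskip\noindent{\bf Separated variables.}
In this section $g=N-1$. Let $E\subset\mc W$ be the field generated by the coefficients of $B$. Write $B=\beta\la\prod_{j=1}^g(\la-u_j)$ over the extension $\bar E=\C(\beta,u_1,\dots,u_g)$, and consider the finite-dimensional right $\mc W$-space $\mc M=\bar E\otimes_E\mc W$. For a polynomial $Y=\sum Y_k\la^k$ over $\mc W$, set $Y(u_j)=\sum u_j^k\otimes Y_k\in\mc M$.

Define automorphisms of $\bar E$ as follows, the variables not mentioned being fixed:
\[
\theta_j:(u_j,\beta)\mapsto(pu_j,\beta/p)\,,\qquad\theta_j':u_j\mapsto u_j/p\,,\qquad\theta_0:\beta\mapsto\beta/p\,.
\]
Putting $\nu=u_j$ in \eqref{AB} gives $A(u_j)\,c=\theta_j(c)A(u_j)$ and $D(u_j)\,c=\theta_j'(c)D(u_j)$ for $c\in E$. Hence
\[
\tau_j(c\otimes Y)=\theta_j(c)A(u_j)Y,\quad
\tau'_j(c\otimes Y)=\theta_j'(c)D(u_j)Y,\quad
\kappa(c\otimes Y)=\theta_0(c)\otimes KY
\]
are well defined endomorphisms of $\mc M$. The $\tau_j$ and $\kappa$ commute, because $K$ and the coefficients of $A$ do. The $(1,1)$ entry of \eqref{qdet} gives $\tau_j\tau'_j=\Delta(u_j)^N\kappa$, so the $\tau_j$ are invertible.

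The skew Laurent ring $\widetilde{\mc R}=\bar E[\tau_j^{\pm1},\kappa^{\pm1}]$ thus acts on $\mc M$. Its monomials send $1\otimes1$ to non-zero eigenvectors of the right action of $E$, with distinct eigenvalues. So $\rho\mapsto\rho(1\otimes1)$ is injective on $\widetilde{\mc R}$. The $Y\in\mc W$ such that $1\otimes Y=\iota(Y)(1\otimes1)$ for some $\iota(Y)\in\widetilde{\mc R}$ form a subring, on which $\iota$ is an injective homomorphism. This subring contains $E$ and $K$ and, by interpolation at the $u_j$, the coefficients of $A$ and $D$.

The algebra generated by the coefficients of $A,B,D$ is a domain of polynomial growth, hence an Ore domain. Its skew field is $\mc W$ by the previous step. Therefore $\iota$ extends to an embedding $\mc W\subset\Frac\widetilde{\mc R}$, under which $K=\kappa$ and
\begin{equation}
\sum_{k=0}^Nu_j^k\,t_k=\tau_j+\tau_j^{-1}\Delta(u_j)^NK\,,\qquad j=1,\dots,g.
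\label{Bax}
\end{equation}
Now put $\Bbbk=\C(K)$ and $\mc R=\Bbbk(u_1,\dots,u_g)[\tau_1^{\pm1},\dots,\tau_g^{\pm1}]$. We have $t_0,t_N\in\Bbbk$, and $t_1,\dots,t_g\in\mc R$ by \eqref{Bax}. Expanding in powers of $\beta$ shows that the commutant of $K$ in $\Frac\widetilde{\mc R}$ is $\Frac\mc R$. It remains to prove that the commutant of $t=(t_1,\dots,t_g)$ in $\Frac\mc R$ is $\Bbbk(t)$. Let $\epsilon=(\epsilon_1,\dots,\epsilon_g)$ be indeterminates.

\begin{lemma}\label{ideal}
A non-zero left ideal $I\subset\mc R$ with $It_k\subset I$ for all $k$ contains $P(t)$ for some non-zero $P\in\Bbbk[\epsilon]$.
\end{lemma}

To see this, let $\Bbbk(u)[\epsilon]$ act on $\mc R/I$, with $\Bbbk(u)$ multiplying on the left and $\epsilon_k$ multiplying by $t_k$ on the right. Multiplying \eqref{Bax} on the left by a monomial $\tau^n$ gives a three-term recursion in $n_j$ with invertible extreme coefficients. So the module is generated by the $\tau^n$ with $n\in\{0,1\}^g$.

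Since $I\ne0$, the span of the $\tau^n$ with all $|n_j|\le l$ has dimension $O(l^{g-1})$ over $\Bbbk(u)$ modulo $I$. The number of monomials in $\epsilon$ of degree at most $l$ grows like $l^g$. Hence each generator is a torsion element, and the annihilator of the module is non-zero. It is stable under the $\theta_j$, because $\tau_j$ acts bijectively on $\mc R/I$. Take in it a non-zero element $P$ with the fewest monomials in $\epsilon$, one coefficient being $1$. Then $\theta_jP-P=0$ for all $j$, so $P\in\Bbbk[\epsilon]$. Applying $P$ to $1$ proves the lemma.

\medskip\noindent{\bf A generic eigenfunction.}
Let $\mc R$ act on the field of iterated Laurent series $\Bbbk(\epsilon)((u_1))\cdots((u_g))$, with $\tau_j$ acting as $(-1)^NK\theta_j$. By \eqref{Bax}, the system $t_k\Psi=\epsilon_k\Psi$ is equivalent to the equation
\[
K\,\Psi(pu)+\Delta(u/p)^N\,\Psi(u/p)=(-1)^N\Big(t_0+\sum_{k=1}^g\epsilon_ku^k+t_Nu^N\Big)\Psi(u)
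\]
in each variable $u=u_j$. This is a triangular recursion for the Laurent coefficients. Its diagonal term at order $u^n$ is $(p^n-1)(K-d_2^Np^{-n})$, which vanishes only for $n=0$. Solving successively in $u_g,\dots,u_1$, we find that the solutions form a line over $\Bbbk(\epsilon)$. Let $\Psi$ span it.

Since $P(t)\Psi=P(\epsilon)\Psi$, the $t_k$ are algebraically independent over $\Bbbk$. For the same reason, Lemma \ref{ideal} shows that the annihilator of $\Psi$ in $\mc R$ is zero.

Let $X\in\Frac\mc R$ commute with the $t_k$. Apply Lemma \ref{ideal} to $\{\rho:\rho X\in\mc R\}$. After multiplying $X$ by a non-zero $P(t)$, we may assume $X\in\mc R$. Then $X\Psi$ solves the same system as $\Psi$, so $X\Psi=(P_1/P_2)\Psi$ with $P_1,P_2\in\Bbbk[\epsilon]$. The element $P_2(t)X-P_1(t)$ annihilates $\Psi$, hence is zero. This proves (i).

\medskip\noindent{\bf One Hamiltonian suffices.}
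We prove (ii) by a Birkhoff normal form, as in Schur's classical argument for commuting differential operators. Assume first that $d_2\ne0$. The commutant $\mc W_0$ of $K$ is generated by the $V_n$ and the $Z_n=U_n/U_{n+1}$, as one sees by expanding in $U_1$. Here $\prod Z_n=1$. Give the $V_n$ positive, rationally independent weights. Then $\mc W_0$ embeds in the skew field $\widehat{\mc W}_0$ of series $\sum_{n\in\Z^N}c_n(Z)V^n$, $c_n\in\C(Z)$, having finitely many terms below each weight. At $V=0$ each $\mc L_n$ has rank one, and
\[
t(\la)\big|_{V=0}=\prod_{n=1}^N(\la-d_2Z_n)\,.
\]

Expand $h$ in powers of $K$ over $\C(H_1,\dots,H_{N-1})$. Some coefficient is not constant. Subtracting a Laurent polynomial in $K$ and dividing by a power of $K$ does not change the commutant in $\mc W_0$. We may therefore assume that $h$ is a power series in the $V_n$ whose constant term $\varphi(Z)$ is symmetric and not constant.

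Conjugation by $V^n$ multiplies $Z_i$ by $p^{n_i-n_{i+1}}$. The vectors $(n_i-n_{i+1})_i$ for which $\varphi$ is invariant form a subgroup of the root lattice $A_{N-1}$, stable under permutations. If it were non-zero it would have finite index, by irreducibility of the standard representation of the symmetric group. Then $\varphi$ would be constant, as $p$ is not a root of unity. Thus $V^n$ commutes with $\varphi$ only if it is a power of $K$.

Any other term $c\,V^n$ of $h$ can then be removed by conjugating with $1+c'V^n$, where $c'=c/(\varphi-V^n\varphi V^{-n})$; the remaining changes have higher weight. Proceeding by increasing weight, we conjugate $h$ to an element $h'=\varphi+O(K)$ of the commutative field $\C(Z)((K))$. Suppose a series commutes with $h'$, and delete its terms in powers of $K$. What is left still commutes with $h'$, so its lowest term would commute with $\varphi$. Hence nothing is left.

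The commutant of $h$ in $\widehat{\mc W}_0$ is therefore commutative. It contains all the $H_k$. So any element commuting with $h$ and $K$ commutes with all the $H_k$, and (i) applies.

If $d_2=0$ and $d_3\ne0$, use instead the Weyl pairs $\widetilde V_n=V_n^{-1}$, $\widetilde U_n=V_n^{-1}U_n$. The matrices $V_n^{-1}\mc L_n$ are polynomial in $\widetilde V_n$, and
\[
K^{-1}t(\la)\big|_{\widetilde V=0}=\prod_{n=1}^N\big(\la d_3\,\widetilde U_n/\widetilde U_{n+1}-1\big).
\]
The same argument applies with $K^{-1}$ and $K^{-1}H_k$ in place of $K$ and $H_k$. This completes the proof of Theorem \ref{th3}.

\section*{Conclusion}

For Toda$_2$ chains of every order and for every $q$, the quantum traces of the big Lax matrix and the centre account for all rational conserved quantities. For the three-parameter family, the transfer matrix generates a maximal commutative subfield exactly when $q$ is not a root of unity and the chain is coupled. We have proved that a single Hamiltonian suffices only in order two, and not for the $q$-Toda chain $d_2=d_3=0$. In higher order we have treated the Casimirs as indeterminates, so that their special numerical values remain to be studied.

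\end{document}
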